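\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\DO}{\textup{\texttt{DO}}}
\newcommand{\DS}{\textup{\texttt{$d$-SUM}}}
\newcommand{\SQ}{\textup{\texttt{SQ-SUM}}}
\newcommand{\PM}{\textup{\textsc{\#PerfectMatchings}}}
\newcommand{\EV}{\textup{\textsc{\#EightVertex}}}
\newcommand{\Zev}{Z_{\textup{\textsc{EightVertex}}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Approximating the eight-vertex model throughout the disordered phase}
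\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized approximation scheme for the partition function of the
eight-vertex model on general 4-regular graphs at every point of the disordered
phase, including its boundary. The running time is $n^{O(\log^2 n)}\eps^{-O(1)}$.
Approximation is known to be NP-hard at every nontrivial point outside this
phase, so this classifies the zero-field model up to quasi-polynomial time.
Earlier algorithms for general graphs cover only the weights realizable by
matchgates and the six-vertex case.

The algorithm also allows weights that vary from vertex to vertex and lack arrow
reversal symmetry. It alternates extrapolation through a Lee--Yang region with a
random walk that restores the accuracy lost in extrapolating. The fields to which
this is applied are found with a quantitative version of Gallai's lemma for
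stable polynomials.

We also enlarge the region in which the model reduces in polynomial time to
counting perfect matchings, and hence has an FPRAS. Whether the whole disordered
phase has an FPRAS remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A state of the eight-vertex model on a 4-regular graph $G$ is an orientation in
which every vertex has even out-degree. Number the four edges at each vertex, and
record the local state as a string in $\{0,1\}^4$, with $1$ for an outgoing edge.
In the \emph{zero-field} model, reversing all arrows does not change a local
weight. There are then four parameters $a,b,c,d\ge0$, assigned as follows:
\[
0011,\,1100\mapsto a,\qquad 0110,\,1001\mapsto b,\qquad
0101,\,1010\mapsto c,\qquad 0000,\,1111\mapsto d .
\]
The \emph{partition function} $\Zev(G;a,b,c,d)$ is the sum, over all states, of
the product of the local weights. We write $\EV(a,b,c,d)$ for the problem of
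computing it, and we allow loops and parallel edges. The case $d=0$ is the
six-vertex model.

On the square lattice the model was solved by Baxter~\cite{Baxter}. On general
graphs, exact computation is \#P-hard except at a few special parameter
settings~\cite{CF}. Results on approximation are stated in terms of three regions
of nonnegative parameters, for which we use the names of Cai and Liu~\cite{CL}.
\begin{itemize}
\item $\DO$, the \emph{disordered phase}: each of $a,b,c,d$ is at most the sum of
the other three.
\item $\DS$: $a+d\le b+c$, $\;b+d\le a+c$, and $c+d\le a+b$.
\item $\SQ$: each of $a^2,b^2,c^2,d^2$ is at most the sum of the other three.
\end{itemize}
The last two regions are contained in the first.

Cai, Liu, Lu and Yu~\cite{CLLY} proved that approximation is NP-hard outside $\DO$
whenever at least two parameters are nonzero. They gave an
FPRAS\footnote{An \emph{$\eps$-estimate} of $Z\ge0$ is a number in
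$[(1-\eps)Z,(1+\eps)Z]$. A \emph{randomized approximation scheme} returns an
$\eps$-estimate with probability at least $3/4$. It is an FPRAS if it runs in time
polynomial in the input length and $1/\eps$.}
in $\DS\cap\SQ$, and left the rest of $\DO$ open. Cai and Liu~\cite{CL} reduced
the model to $\PM$ on all of $\SQ$, and gave a reduction in the other direction
for positive parameters outside $\DS$. They also showed that nonnegative
matchgates realize no vertex weights outside $\SQ$, and asked about
$\DO\setminus(\DS\cup\SQ)$. Their later paper~\cite{CL2} gives further FPRAS
regions for planar and for bipartite graphs.

Two recent preprints change this picture. OpenAI~\cite{OAI} gave an FPRAS for
perfect matchings in general graphs (see also Liu and Meng~\cite{LM}). With
\cite{CL}, this yields an FPRAS on $\SQ$. Chen and Liu~\cite[Corollary~C.16]{ChL}
gave an FPRAS on the face $d=0$ of $\DO$, for loopless graphs, using log-concave
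polynomials. For $d>0$ outside $\SQ$ we know of no earlier approximation scheme on
general graphs. Our main result covers all of $\DO$.

\begin{theorem}\label{thm:main}
For every rational $(a,b,c,d)\in\DO$, there is a randomized approximation scheme
for $\Zev(G;a,b,c,d)$ that runs in time $n^{O(\log^2 n)}\eps^{-O(1)}$ on
4-regular graphs $G$ with $n$ vertices.
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
Assume $\mathrm{NP}\not\subseteq\mathrm{BPTIME}(2^{\operatorname{polylog}n})$. Let
$a,b,c,d$ be nonnegative rationals, at least two of them nonzero. Then
$\EV(a,b,c,d)$ has a randomized approximation scheme running in time
$2^{\operatorname{polylog}n}\eps^{-O(1)}$ if and only if $(a,b,c,d)\in\DO$.
\end{corollary}

The ``only if'' direction is the polynomial-time reduction from \textsc{Max-Cut}
in \cite{CLLY}. In particular, under the same assumption, approximation is not
NP-hard at any rational point of the region left open in \cite{CL}.

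Theorem~\ref{thm:main} is proved in Sections~\ref{sec:prelim}--\ref{sec:holes}. The
proof does not use the results of \cite{OAI,LM,ChL}. It has three steps.
\begin{enumerate}[(1)]
\item We rewrite the model as a weighted exact cover problem, and relax it by
allowing an element $u$ to stay uncovered (a \emph{hole}) with weight $y_u$ (a
\emph{field}). The inequalities defining $\DO$ imply that the relaxed partition
function has no zeros when all fields have positive real part
(Section~\ref{sec:zeros}).
\item Estimates with inverse-polynomial error at larger fields then determine the
value at fields a constant factor smaller, up to a constant factor. A random walk
improves this rough value back to inverse-polynomial error, so the required
accuracy does not compound from one step to the next. Alternating the two
operations lowers the fields by a polynomial factor at cost $n^{O(\log n)}$
(Section~\ref{sec:soft}).
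\item With equal fields a polynomial factor need not be enough, since states with
holes can be exponentially heavier than states without. We find unequal fields
with two properties. Raising them by a polynomial factor breaks the instance into
pieces of at most half its size. Lowering them by a polynomial factor leaves no
holes with probability at least $1/2$ (Section~\ref{sec:holes}). We then recurse
on the pieces.
\end{enumerate}

Step (1) uses standard arguments from Lee--Yang theory
\cite{Asano,SF,HL,LS,COSW}. In step (2), the use of zero-freeness follows
Barvinok~\cite{Barvinok}, and the random walk is that of Sinclair and
Jerrum~\cite{SJ}. Interpolating approximate evaluations across a zero-free region
also appears in work of Yin and Zhang~\cite{YZ}. Step (3) is modeled on Edmonds'
dual updates and on Gallai's lemma \cite{Edmonds,LP}. Recursion on blossoms was
used for counting in \cite{SVW}, components of heavy edges in \cite{OAI,LM}, and
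optimization of fields in \cite{ChL}. To our knowledge, the new elements are the
alternation in step (2), and the choice of fields in step (3) with its analysis
(Lemmas~\ref{lem:descent} and~\ref{lem:gallai}).

Neither arrow reversal symmetry nor equal weights at all vertices are needed. Let
$\mathcal S_{\le}$ be the set of nonnegative functions on $\{0,1\}^4$ that vanish
on strings of odd weight and have the following property. If $a_1,a_2$ are the
values on $0011,1100$, and $b_i,c_i,d_i$ are defined likewise, then
\[
\bigl(\sqrt{a_1a_2},\,\sqrt{b_1b_2},\,\sqrt{c_1c_2},\,\sqrt{d_1d_2}\bigr)\in\DO .
\]
By \cite[Theorem~4.1]{CL}, replacing $\DO$ by $\SQ$ here gives exactly the even
4-ary nonnegative matchgates. Theorem~\ref{thm:main} is a special case of the next
result.

\begin{theorem}\label{thm:general}
Suppose each vertex $v$ of an $n$-vertex 4-regular graph has its own weight
function $F_v\in\mathcal S_\le$, with rational values of at most $L\ge2$ bits. The
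partition function has a randomized approximation scheme running in time
$n^{O(\log^2 n)}L^{O(\log n)}\eps^{-O(1)}$.
\end{theorem}

We can also extend the reduction of \cite[Theorem~1.2]{CL} while keeping
polynomial time. Put $s=(a+b+c+d)/2$ and
\[
\SQ^*=\{(a,b,c,d)\in\DO \mid (s-a,\,s-b,\,s-c,\,s-d)\in\SQ\}.
\]

\begin{theorem}\label{thm:dual}
For every rational $(a,b,c,d)\in\SQ\cup\SQ^*$,
\[
\EV(a,b,c,d)\le_{\mathrm{AP}}\PM .
\]
By \cite{OAI}, the model therefore has an FPRAS in this region.
\end{theorem}

This is a short consequence of known identities (Section~\ref{sec:pm}). It settles,
for example, the line $a=b=c=1$. There $\SQ$ covers $d\le\sqrt3$, $\SQ^*$ covers
$1\le d\le3$, and $d>3$ is NP-hard.

\begin{remark}
We do not obtain an FPRAS on all of $\DO$. At $(9,5,5,1)$ and $(1,5,5,9)$, for
instance, our only bound is the quasi-polynomial one of Theorem~\ref{thm:main}.
Appendix~\ref{app:table} summarizes what is known.
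\end{remark}

\section{Preliminaries}\label{sec:prelim}

We work with a class of exact cover problems that is closed under the operations
of the algorithm. Let $V$ be a finite set of \emph{sites}. We abbreviate $\{u,v\}$
to $uv$, and write $y^T=\prod_{u\in T}y_u$.

\begin{definition}\label{def:factor}
A \emph{factor} $f$ has a \emph{scope} $e\subseteq V$ and assigns a rational
$f(T)\ge0$ to each $T\subseteq V$. We require $f(\emptyset)=1$, and $f(T)=0$ unless
$T$ is an even subset of $e$. It must be of one of two kinds.
\begin{itemize}
\item A \emph{small factor} has $|e|\le4$. If $e=\{1,2,3,4\}$, then $q=f(e)$,
$P_1=f(12)f(34)$, $P_2=f(13)f(24)$ and $P_3=f(14)f(23)$ must satisfy
\begin{equation}\label{eq:small}
\max(P_1,P_2,P_3)\le q\le\bigl(\sqrt{P_1}+\sqrt{P_2}+\sqrt{P_3}\bigr)^2 .
\end{equation}
\item A \emph{parity factor} is specified by numbers $\lambda_u>0$ for $u\in e$,
and has $f(T)=\lambda^T$ for every even $T\subseteq e$.
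\end{itemize}
\end{definition}

Shrinking the scope of a factor, while keeping its values inside the new scope,
gives a factor of the same kind. For both kinds,
\begin{equation}\label{eq:super}
f(T\cup\{u,v\})\ge f(T)f(uv)\qquad\text{for distinct }u,v\notin T .
\end{equation}

\begin{definition}
A \emph{system} $I$ is a set $V$ of sites with a finite list of factors. A
\emph{packing} chooses pairwise disjoint sets $T_f\subseteq V$, one for each factor.
Its set of \emph{holes} is $S=V\setminus\bigcup_fT_f$. For \emph{fields}
$y=(y_u)_{u\in V}$, let
\[
Z_I(y)=\sum_{\text{packings}}y^S\prod_ff(T_f),\qquad\qquad Z_I=Z_I(0).
\]
A \emph{subsystem} is obtained by deleting sites and shrinking scopes.
\end{definition}

For positive fields $Z_I(y)\ge y^V>0$, and the terms of $Z_I(y)$ define a
probability distribution $\mu_y$ on packings. Under $\mu_y$ we always have
$|S|\equiv|V|\pmod 2$. A system has \emph{bit length} $L$ if the values of its small
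factors and the numbers $\lambda_u$ of its parity factors have at most $L$ bits.

\begin{lemma}\label{lem:reduction}
Given an instance of Theorem~\ref{thm:general}, one can compute in polynomial time
a rational $\kappa$ and a system $I$ such that the partition function equals
$\kappa Z_I$. The system has at most $6n$ sites, at most $5n$ factors, and bit
length $O(L)$.
\end{lemma}
\begin{proof}
We may assume no $F_v$ is identically zero. At each vertex choose a string $\tau_v$
with $F_v(\tau_v)>0$ that maximizes $F_v(\tau)F_v(\bar\tau)$ over all strings
$\tau$, where $\bar\tau$ is the complement of $\tau$. Make every half-edge a site.
On the four half-edges at $v$ place the factor
\[
f_v(T)=F_v(\tau_v\oplus T)/F_v(\tau_v),
\]
where $\tau_v\oplus T$ is $\tau_v$ with the positions in $T$ flipped. Up to a common
scalar, the numbers $q,P_1,P_2,P_3$ of this factor are $a_1a_2,b_1b_2,c_1c_2,d_1d_2$
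in some order, and $q$ is the largest. So \eqref{eq:small} holds.

Consider an edge with half-edges $h,h'$. If the chosen strings give $h$ and $h'$
different bits, then an orientation flips both or neither. In this case add a
factor with scope $hh'$ and value $1$. Otherwise an orientation flips exactly one
of them. In this case add a new site $w$ and two factors, with scopes $hw$ and
$wh'$ and value $1$. In both cases the added factors must cover exactly the
unflipped half-edges. Hence packings of positive weight without holes correspond
bijectively to states of positive weight, and we take $\kappa=\prod_vF_v(\tau_v)$.
\end{proof}

Fields can be absorbed into a factor, which is the reason for allowing parity
factors.

\begin{lemma}\label{lem:absorb}
For a system $J$ and positive rational fields $x$, there is a system $J^+$ with one
more factor and at most one more site such that $Z_{J^+}=Z_J(x)$.
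\end{lemma}
\begin{proof}
If $J$ has an odd number of sites, first add a site with field $1$ that lies in no
scope. All hole sets are now even. Cover them by a new parity factor on all the
sites, with $\lambda=x$.
\end{proof}

A polynomial is \emph{stable} if it is nonzero whenever every variable has positive
real part. We use the following criterion.

\begin{proposition}[{\cite[Theorem~5.6]{Branden}}]\label{prop:branden}
A nonzero real multi-affine polynomial $p(t_1,\dots,t_k)$ has no zero with all
$\operatorname{Im}t_j>0$ if and only if
$\partial_ip\,\partial_jp-p\,\partial_i\partial_jp\ge0$ on $\mathbb R^k$ for all $i,j$.
\end{proposition}

All our randomized procedures succeed with probability at least $3/4$. When one
procedure makes up to $M$ calls to another, each call is replaced by the median of
$O(\log M)$ runs, so that with probability $0.99$ all the answers are correct. We
include this overhead in the bounds without further comment. Estimates are rounded
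to the precision required and clipped to their a priori range, so that time bounds
hold on every execution.

\section{Zero-freeness}\label{sec:zeros}

We show that each factor is stable, and then that stability passes to the whole
system.

\begin{lemma}\label{lem:factor}
For every factor $f$, the polynomial $g_f(\xi)=\sum_Tf(T)\xi^T$ is stable.
\end{lemma}
\begin{proof}
For a parity factor with nonempty scope,
$2g_f=\prod_u(1+\lambda_u\xi_u)+\prod_u(1-\lambda_u\xi_u)$. The first product has
strictly larger modulus when all $\Re\xi_u>0$.

For a small factor, pad the scope to four sites with zero values, which preserves
\eqref{eq:small}. Write $w_{jk}=f(jk)$ and
\[
p(t)=g_f(-it)=1-\sum_{j<k}w_{jk}t_jt_k+q\,t_1t_2t_3t_4 .
\]
By Proposition~\ref{prop:branden} and symmetry, it is enough to show that
\begin{align*}
\partial_1p\,\partial_2p-p\,\partial_1\partial_2p
={}&(w_{13}w_{23}t_3^2+w_{14}w_{24}t_4^2)+(w_{12}+q\,w_{34}t_3^2t_4^2)\\
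&+(P_2+P_3-P_1-q)\,t_3t_4
\end{align*}
is nonnegative for real $t_3,t_4$. By the AM--GM inequality, it is at least
\[
\bigl(2\sqrt{P_2P_3}+2\sqrt{qP_1}-|P_2+P_3-P_1-q|\bigr)\,|t_3t_4| .
\]
The bracket is nonnegative exactly when
$|\sqrt{P_2}-\sqrt{P_3}|\le\sqrt q+\sqrt{P_1}$ and
$|\sqrt q-\sqrt{P_1}|\le\sqrt{P_2}+\sqrt{P_3}$. Both follow from \eqref{eq:small}.
\end{proof}

\begin{lemma}\label{lem:LY}
For every system $I$, the polynomial $Z_I(y)$ is stable.
\end{lemma}
\begin{proof}
Number the sites $1,\dots,N$. Put $Q_0=\prod_fg_f(\xi)$ and
\[
Q_k=\bigl(y_kQ_{k-1}+\partial_{\xi_k}Q_{k-1}\bigr)\big|_{\xi_k=0}.
\]
The coefficient of $\xi^{V\setminus S}$ in $Q_0$ is the total factor weight of the
packings with hole set $S$. So $Q_N=Z_I(y)$. We show by induction that each $Q_k$ is
stable, starting from Lemma~\ref{lem:factor}.

The polynomial $Q_{k-1}|_{\xi_k=0}$ is nonzero, since it contains the monomial
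$y_1\cdots y_{k-1}$. By Hurwitz's theorem it is stable. Fix all variables other than
$\xi_k$ in the open right half-plane, and regard $Q_{k-1}$ as a polynomial
$g(\xi_k)$. Then $g(0)\ne0$, and all roots $\zeta$ of $g$ have $\Re\zeta\le0$. Hence
$g'(0)/g(0)=-\sum_\zeta1/\zeta$ has nonnegative real part. It follows that
$Q_k=g(0)\bigl(y_k+g'(0)/g(0)\bigr)\ne0$ when $\Re y_k>0$.
\end{proof}

\section{Counting with holes}\label{sec:soft}

In this section and the next, $I$ is a system with $N\ge4$ sites, $n$ is an upper
bound on its numbers of sites and factors, and
\[
K=(20n)^4 .
\]

\begin{definition}
For positive fields $y$ and $\tau>0$, let $\Gamma_\tau(y)$ be the graph on $V$ in
which $u$ and $v$ are adjacent if $f(uv)\ge\tau y_uy_v$ for some factor $f$. The
fields $y$ are \emph{separating} if every component of $\Gamma_1(y)$ has at most
$N/2$ sites.
\end{definition}

Our goal is to estimate $Z_I(y/K)$ for separating $y$, given a way to solve systems
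of about half the size. Lemma~\ref{lem:split} handles the fields $zy$ when $z$ is
large. Lemma~\ref{lem:extrapolate} lowers $z$ at a cost in accuracy, and
Lemma~\ref{lem:boost} recovers the accuracy. They are combined in
Lemma~\ref{lem:soft}.

\begin{lemma}\label{lem:split}
Let $C_1,\dots,C_k$ be the components of $\Gamma_1(y)$. Let $J$ be a subsystem of
$I$, and let $J_i$ be obtained from $J$ by deleting the sites outside $C_i$. If
$z\ge10n^2$, then $\prod_iZ_{J_i}(zy)$ is within a factor $2$ of $Z_J(zy)$.
\end{lemma}
\begin{proof}
Put $x=zy$ and $\delta=z^{-2}$. The product $\prod_iZ_{J_i}(x)$ is the sum defining
$Z_J(x)$ with every factor $f$ replaced by $f^\flat(T)=\prod_if(T\cap C_i)$. We make
these replacements one at a time.

Consider the replacement of $f$. Let $R(T)$ be the total weight, including fields,
of the packings of the other factors (in their current form) in which all sites of
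$T$ are holes. Then $R(T)\le R(T')$ whenever $T'\subseteq T$. Rescale $f(T)$ to
$f(T)/x^T$, which preserves the conditions of Definition~\ref{def:factor} and
commutes with $\flat$. The sum before the replacement is now $Z=\sum_Tf(T)R(T)$, and
the replacement changes it by at most
\[
\Delta=\sum_T|f(T)-f^\flat(T)|\,R(T).
\]
Call a pair \emph{crossing} if its sites lie in different components. After
rescaling, every crossing pair has $f(uv)<\delta$.

Suppose $f$ is a parity factor. If $f(T)\ne f^\flat(T)$, then $f^\flat(T)=0$ and $T$
contains a crossing pair $uv$. In that case
$f(T)R(T)\le\delta f(T\setminus uv)R(T\setminus uv)$. Summing over $T$ and $uv$ gives
$\Delta\le n^2\delta Z$.

Suppose $f$ is small. Sets of size two contribute at most
$6\delta R(\emptyset)\le6\delta Z$. The only other possible contribution is from
$T=e=\{1,2,3,4\}$, when $e$ meets more than one component. There are two cases.
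\begin{itemize}
\item The components split $e$ into two pairs, say $12$ and $34$. Then
$f^\flat(e)=P_1$ and $P_2,P_3\le\delta^2$. By \eqref{eq:small},
\[
0\le q-P_1\le4\delta\sqrt{P_1}+4\delta^2\le2\delta\bigl(f(12)+f(34)\bigr)+4\delta^2 .
\]
Since $R(e)$ is at most each of $R(12),R(34),R(\emptyset)$, the contribution is at
most $6\delta Z$.
\item Some component contains exactly one site of $e$, say $1$. Then $f^\flat(e)=0$,
and
\[
q\le3(P_1+P_2+P_3)\le3\delta\bigl(f(34)+f(24)+f(23)\bigr).
\]
The contribution is at most $3\delta Z$.
\end{itemize}
So in every case $\Delta\le12n^2\delta Z\le0.12\,Z/n^2$. There are at most $n$
replacements, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:extrapolate}
Let $g$ be a stable univariate polynomial of degree at most $n$ with nonnegative
coefficients. Let $z>0$, $r=\lceil\log_2n\rceil$, and
\[
z_j=z\Bigl(\frac54+\frac j{4r}\Bigr),\qquad
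\ell_j=\prod_{i\ne j}\frac{z-z_i}{z_j-z_i}\qquad(0\le j\le r).
\]
Then
\[
\Bigl|\log g(z)-\sum_j\ell_j\log g(z_j)\Bigr|\le\frac14
\qquad\text{and}\qquad\sum_j|\ell_j|\le11n^4 .
\]
\end{lemma}
\begin{proof}
Every root $\zeta$ of $g$ has $\Re\zeta\le0$, so $|t-\zeta|\ge z$ for real $t\ge z$.
Hence the $(r+1)$st derivative of $\log g$ is at most $n\,r!/z^{r+1}$ in absolute
value on $[z,3z/2]$. Also $|z-z_j|\le z/2$. The remainder formula for Lagrange
interpolation bounds the error by $n2^{-(r+1)}/(r+1)\le1/4$.

For the second bound, $|\ell_j|\le(2r)^r/(j!\,(r-j)!)$. Therefore
$\sum_j|\ell_j|\le(4r)^r/r!\le11^r\le11n^4$.
\end{proof}

The next lemma is a weighted form of the theorem of Sinclair and Jerrum~\cite{SJ}.
We prove it in Appendix~\ref{app:boost}. An \emph{event} means a set of packings for
which membership can be tested in polynomial time.

\begin{lemma}\label{lem:boost}
Let $J$ be a subsystem of $I$, and let $x$ be positive rational fields. Suppose a
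procedure approximates $Z_{J'}(x)$ within a factor $4$ for every subsystem $J'$ of
$J$. Then with $(n/\eps)^{O(1)}$ calls to it, and polynomial additional time, one can
compute an $\eps$-estimate of $Z_J(x)$ and the $\mu_x$-probability of any event to
within $\pm\eps$.
\end{lemma}

Call a system \emph{reduced} (relative to $I$) if it has at most $N/2+1$ sites and
at most one more factor than $I$.

\begin{lemma}\label{lem:soft}
Let $y$ be separating, let $x=y/K$, and suppose $I$ and $y$ have bit length at most
$B$. One can compute an $\eps$-estimate of $Z_I(x)$, and the $\mu_x$-probability of
any event to within $\pm\eps$, from $\frac1{2n}$-estimates of $Z_{I'}$ for
$n^{O(\log n)}\eps^{-O(1)}$ reduced systems $I'$. These systems have bit length
$O(B+\log^2n)$. The additional time is $n^{O(\log n)}(B/\eps)^{O(1)}$.
\end{lemma}
\begin{proof}
We define two procedures, for all subsystems $J$ of $I$ and rational $z>0$.

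The procedure $\textsc{Fine}(J,z,\eps)$ applies Lemma~\ref{lem:boost} to $J$ with
fields $zy$, using $\textsc{Rough}(\cdot,z)$ for the approximations.

The procedure $\textsc{Rough}(J,z)$ approximates $Z_J(zy)$ within a factor $4$, as
follows.
\begin{itemize}
\item Suppose $z\ge10n^2$. Form the pieces $J_i$ of Lemma~\ref{lem:split}. Each has
at most $N/2$ sites, so by Lemma~\ref{lem:absorb} we have $Z_{J_i}(zy)=Z_{J_i^+}$
with $J_i^+$ reduced. Return the product of $\frac1{2n}$-estimates of these at most
$n$ numbers. The estimates lose a factor of at most $2$, and so does
Lemma~\ref{lem:split}.
\item Suppose $z<10n^2$. The polynomial $g(t)=Z_J(ty)$ is stable by
Lemma~\ref{lem:LY}. With the notation of Lemma~\ref{lem:extrapolate}, compute
$\hat g_j=\textsc{Fine}\bigl(J,z_j,1/(100n^4)\bigr)$, and return
$\exp\bigl(\sum_j\ell_j\log\hat g_j\bigr)$. The error in the logarithm is at most
$\frac14+11n^4\cdot\frac{2}{100n^4}<\frac12$.
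\end{itemize}

Now run $\textsc{Fine}(I,1/K,\eps)$. Each pass through \textsc{Fine} and
\textsc{Rough} multiplies $z$ by at least $5/4$, so the recursion has depth
$O(\log n)$. Every inner call to \textsc{Fine} asks for the same accuracy
$1/(100n^4)$. Thus each level multiplies the number of calls by $n^{O(1)}$, apart
from a factor $\eps^{-O(1)}$ at the top. Each level adds $O(\log n)$ bits to $z$,
which gives the bound on the bit length.
\end{proof}

\section{Removing the holes}\label{sec:holes}

It remains to find separating fields $y$ such that $\mu_{y/K}$ has no holes with
constant probability. We start from very large fields. We then repeatedly raise the
field at a site that is rarely a hole, or lower the fields on a set that often
contains a hole.

\begin{lemma}\label{lem:descent}
Suppose $N$ is even and $I$ has bit length $L$. There is a procedure that runs for
$O(n^2(L+\log n))$ rounds and, with probability at least $3/4$, does one of the
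following:
\begin{enumerate}[(i)]
\item reports correctly that $Z_I=0$;
\item returns separating fields $y$ with $\mu_{y/K}(S=\emptyset)\ge1/2$.
\end{enumerate}
Each round estimates $N+1$ probabilities by Lemma~\ref{lem:soft}, to within
$\pm1/(1000n)$. All fields used have bit length $O(n^2(L+\log n))$.
\end{lemma}
\begin{proof}
Put $\eta=1/(100n)$. Start with $y_u=2^{L+1}$ for all $u$. Then $\Gamma_1(y)$ has no
edges, so $y$ is separating.

In each round let $x=y/K$. Let $C$ be the component of $\Gamma_{1/4}(y)$ with more
than $N/2$ sites if there is one, and let $C=\emptyset$ otherwise. Put
$U=V\setminus C$. Estimate, to within $\pm\eta/10$, the probabilities
\[
p(u)=\mu_x(u\in S)\quad(u\in V),\qquad\qquad P=\mu_x(S\cap U\ne\emptyset).
\]
Then take the first of the following actions that applies.
\begin{enumerate}[(a)]
\item If the estimate of some $p(u)$ is at most $\eta/2$, double $y_u$ for one such
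$u$.
\item If the estimate of $P$ is at least $1/5$, halve $y_u$ for all $u\in U$.
\item Stop and return $y$.
\end{enumerate}

\emph{The fields stay separating.} Action (a) only removes edges from $\Gamma_1$.
Consider action (b). If $C=\emptyset$, the new graph is
$\Gamma_1(y/2)=\Gamma_{1/4}(y)$, whose components have at most $N/2$ sites. If
$C\ne\emptyset$, then $f(uv)<y_uy_v/4$ for all $u\in C$, $v\in U$ and all $f$. So the
new $\Gamma_1$ has no edge between $C$ and $U$. It is unchanged inside $C$, and
$|U|<N/2$. In both cases the new fields are separating.

\emph{The number of rounds.} Assume from now on that all estimates are correct, and
let
\[
\Phi=\log Z_I(x)-\eta\sum_u\log x_u .
\]
Action (a) multiplies $Z_I(x)$ by $1+p(u)\le1+0.6\eta$. So it changes $\Phi$ by at
most $0.6\eta-\eta\log2<-\eta/20$. Action (b) multiplies $Z_I(x)$ by
$\mathbb E\,2^{-|S\cap U|}\le1-P/2$, where $P\ge0.19$. So it changes $\Phi$ by at most
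$-0.095+\eta n\log2<-\eta/20$.

There are at most $(n+1)^n$ packings. The product of the factor values in a packing
is either $0$ or lies in $[2^{-nL},2^{nL}]$. Hence initially $\Phi=O(n(L+\log n))$.
If $Z_I>0$, then
\[
Z_I(x)\ge\max(Z_I,x^V)\ge Z_I^{1-\eta}(x^V)^\eta ,
\]
and so $\Phi\ge(1-\eta)\log Z_I\ge-nL$ throughout. Thus if $Z_I>0$, the procedure
stops within $O(n^2(L+\log n))$ rounds. If it has not stopped by then, we report
$Z_I=0$. The bound on the number of rounds also bounds the bit length of $y$.

\emph{The returned fields.} When the procedure stops, $P\le1/4$, and
$p(u)\ge1/(250n)$ for every $u$. If $C\neq\emptyset$, then $C$ is connected in
$\Gamma_{1/4}(y)=\Gamma_{K^2/4}(x)$. Lemma~\ref{lem:gallai} below gives
\[
\mu_x(|S\cap C|\ge2)\le\frac{8n^4(250n)^3}{K^2}\le\frac14 .
\]
Since $|S|$ is even, a nonempty $S$ either meets $U$ or has at least two sites in
$C$. Hence $\mu_x(S\ne\emptyset)\le1/2$.
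\end{proof}

We now prove the lemma on which this rests. Gallai's lemma says that if every vertex
of a connected graph is missed by some maximum matching, then a maximum matching
misses exactly one vertex. The following is a weighted analogue, with stability in
place of alternating paths.

\begin{lemma}\label{lem:gallai}
Let $x$ be positive fields, and let $C$ be a component of $\Gamma_M(x)$. Suppose
$\mu_x(u\in S)\ge\theta>0$ for all $u\in C$. Then
\[
\mu_x(|S\cap C|\ge2)\le\frac{2n^4}{M\theta^3}.
\]
\end{lemma}
\begin{proof}
Write $p(T)=\mu_x(T\subseteq S)$. We first show that any three distinct sites $u,k,v$
satisfy
\begin{equation}\label{eq:three}
\sqrt{p(k)p(uv)}\le\sqrt{p(u)p(kv)}+\sqrt{p(v)p(uk)}+\sqrt{p(ukv)} .
\end{equation}
Multiply the fields at these sites by $1+s_u$, $1+s_k$ and $1+s_v$. This multiplies
$Z_I(x)$ by
\[
Q=\sum_{T\subseteq\{u,k,v\}}p(T)s^T ,
\]
so $Q$ is stable by Lemma~\ref{lem:LY}. Write $Q=Q_0+s_vQ_1$. When $s_u$ and $s_k$
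have positive real part, either $Q_1=0$ or the root $-Q_0/Q_1$ has nonpositive real
part. In both cases $\Re(Q_0\overline{Q_1})\ge0$. By continuity this also holds at
$s_u=i\alpha$ and $s_k=-i\beta$ for $\alpha,\beta>0$, where it reads
\[
\bigl(1+p(uk)\alpha\beta\bigr)\bigl(p(v)+p(ukv)\alpha\beta\bigr)
+\bigl(p(u)\alpha-p(k)\beta\bigr)\bigl(p(uv)\alpha-p(kv)\beta\bigr)\ge0 .
\]
Divide by $\alpha\beta$. The first term then depends only on $\alpha\beta$, and the
second only on $\alpha/\beta$. Taking the infimum of each gives
\[
\bigl(\sqrt{p(v)p(uk)}+\sqrt{p(ukv)}\bigr)^2
-\bigl(\sqrt{p(k)p(uv)}-\sqrt{p(u)p(kv)}\bigr)^2\ge0 ,
\]
which implies \eqref{eq:three}.

Next let $kv$ be an edge of $\Gamma_M(x)$, so that $f(kv)\ge Mx_kx_v$ for some factor
$f$. In a packing where $k$ and $v$ are holes, add both to $T_f$. This map is
injective, and by \eqref{eq:super} it multiplies the weight by at least $M$.
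Therefore $p(kv)\le1/M$, and so $p(ukv)\le1/M$ for every other site $u$.

For distinct $u,v\in C$ define
\[
\rho(u,v)=\sqrt{\frac{p(uv)}{p(u)p(v)}},\qquad\qquad \gamma=M^{-1/2}\theta^{-3/2}.
\]
If $kv$ is an edge of $C$, then $\rho(k,v)\le\gamma$. For a third site $u\in C$,
dividing \eqref{eq:three} by $\sqrt{p(u)p(k)p(v)}$ gives
\[
\rho(u,v)\le\rho(u,k)+\rho(k,v)+\gamma\le\rho(u,k)+2\gamma .
\]
By induction along a simple path starting at $u$, we get $\rho(u,v)\le2n\gamma$ for
all distinct $u,v\in C$. Thus $p(uv)\le\rho(u,v)^2\le4n^2/(M\theta^3)$. Summing over
the at most $n^2/2$ pairs completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
By Lemma~\ref{lem:reduction}, it suffices to estimate $Z_I$ for a system $I$. Let $n$
now denote its number of sites plus its number of factors, which is linear in the
size of the graph.

If $N$ is odd, then $Z_I=0$. If $N\le2$, compute $Z_I$ directly. Otherwise run
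Lemma~\ref{lem:descent}, and return $0$ if it reports $Z_I=0$. If it returns $y$, put
$x=y/K$. Then
\[
Z_I=Z_I(x)\cdot\mu_x(S=\emptyset),
\]
and the second factor is at least $1/2$. Estimating both factors by
Lemma~\ref{lem:soft}, with accuracy $\eps/5$, gives an $\eps$-estimate of $Z_I$. The
reduced systems requested by Lemma~\ref{lem:soft} are solved recursively with
accuracy $1/(2n)$.

Since $N/2+1\le3N/4$ for $N\ge4$, the recursion has depth $O(\log n)$. Each level adds
at most one factor and removes at least one site, so the same $n$ is valid
throughout. Each level multiplies the bit length by $n^{O(1)}$, so at depth $i$ it is
$L_i\le n^{O(i)}L$. An invocation at depth $i$ makes $n^{O(\log n)}L_i^{O(1)}$
recursive calls, and its own work obeys the same bound. At depth $0$ there is a
further factor $\eps^{-O(1)}$. Multiplying over the $O(\log n)$ levels gives the
running time $n^{O(\log^2n)}L^{O(\log n)}\eps^{-O(1)}$.
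\end{proof}

\section{A larger region of \#\textsc{PerfectMatchings}-easiness}\label{sec:pm}

Let $\operatorname{Holant}(G;a,b,c,d)$ be the sum, over all $0,1$-labelings of the
edges of $G$, of the product of the vertex weights listed in Section~\ref{sec:intro}.
Here both ends of an edge see the same bit, and strings of odd weight get weight $0$.
We use two results of Cai and Liu.
\begin{itemize}
\item By \cite[Lemma~3.1]{CL}, as polynomials in $a,b,c,d$,
\[
\Zev(G;a,b,c,d)=\operatorname{Holant}\Bigl(G;\tfrac{-a+b+c-d}2,\tfrac{a-b+c-d}2,
\tfrac{a+b-c-d}2,\tfrac{a+b+c+d}2\Bigr).
\]
\item By \cite[Lemma~4.2]{CL}, a vertex weight function with parameters in $\SQ$ is
realized by a constant-size matchgate with nonnegative edge weights. That is, there
is a weighted graph with four dangling edges whose weighted count of perfect
matchings, as a function of the dangling edges used, is the given function.
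\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
The case of $\SQ$ is \cite[Theorem~1.2]{CL}, so let $(a,b,c,d)\in\SQ^*$. Every state
has equally many sinks and sources. Hence $\Zev$ is unchanged when $d$ is replaced by
$-d$, and the first result above gives
\[
\Zev(G;a,b,c,d)=\operatorname{Holant}(G;s-a,s-b,s-c,s-d).
\]
(This identity is used in \cite{CL2} for planar and bipartite graphs.) The parameters
on the right lie in $\SQ$. Replace each vertex by the matchgate given by the second
result, and join dangling edges along the edges of $G$. The weighted number of
perfect matchings of the resulting graph is $\Zev(G;a,b,c,d)$. Nonnegative edge
weights can be removed by an approximation-preserving reduction
\cite[Proposition~5]{McQ}, as in \cite{CL}.
\end{proof}

\appendix
\section*{Appendix}

\section{Summary of the classification}\label{app:table}

\begin{center}
\begin{tabular}{@{}lll@{}}
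\toprule
Parameters & Approximation on general graphs & Source\\
\midrule
At most one nonzero & exact, in polynomial time & trivial\\
Outside $\DO$, at least two nonzero & NP-hard & \cite{CLLY}\\
$\SQ$ & FPRAS & \cite{CL} with \cite{OAI}\\
$\DO$ with $d=0$ & FPRAS (loopless graphs) & \cite{ChL}\\
$\SQ^*$ & FPRAS & Theorem~\ref{thm:dual}\\
All of $\DO$ & time $n^{O(\log^2n)}\eps^{-O(1)}$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\end{center}

\section{Proof of Lemma~\ref{lem:boost}}\label{app:boost}

\emph{The tree.} Fix orders on the sites and on the factors. Each node $\nu$ of the
tree carries a subsystem $J_\nu$ and a multiplier $c_\nu>0$, and has weight
$W(\nu)=c_\nu Z_{J_\nu}(x)$. The root $o$ carries $J$ and $1$. A node is a leaf if all
its scopes are empty, and then its weight is known exactly. At any other node, let $f$
be the first factor with a nonempty scope $e$.
\begin{itemize}
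\item If $f$ is small, there is one child for each $T$ with $f(T)>0$. It deletes the
sites of $T$, shrinks the scope of $f$ to $\emptyset$, and multiplies $c_\nu$ by $f(T)$.
\item If $f$ is a parity factor, let $u$ be the first site of $e$. One child removes
$u$ from the scope of $f$; it represents the case $u\notin T_f$. There is one more
child for each other $v\in e$, representing the case that $u,v$ are the first two
sites of $T_f$. It deletes $u$ and $v$, shrinks the scope of $f$ to the sites after
$v$, and multiplies $c_\nu$ by $\lambda_u\lambda_v$.
\end{itemize}
The weight of an internal node is the sum of the weights of its children. The leaves
correspond to the packings of positive weight, and have the same weights. Each step
reduces the total size of the scopes, so the tree has at most $D=n^2+1$ levels. A node
has at most $\max(8,n)$ children. We may assume that the root is not a leaf.

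\emph{The walk.} Let $\widehat W(\nu)$ be within a factor $4$ of $W(\nu)$, and equal to
it at the leaves. We compute $\widehat W(\nu)$ when it is first needed and store it.
For the analysis, imagine these values drawn in advance, with each incorrect one
replaced by $W(\nu)$. The actual algorithm differs from this idealized one only if it
receives an incorrect answer.

Give the edge from $\nu$ to its parent the weight $\widehat W(\nu)$, and run the lazy
random walk on this weighted tree. Its stationary distribution is
$\pi(\nu)=\deg(\nu)/\mathrm{vol}$, where $\deg$ is the weighted degree and
$\mathrm{vol}$ is the sum of all degrees. On any one level, the descendants of $\nu$
have total weight at most $W(\nu)$. So the degrees in the subtree rooted at $\nu$ sum
to at most $8D\,W(\nu)$, which for $\nu\ne o$ is at most $32D\,\widehat W(\nu)$. Taking
$\nu=o$ gives $\mathrm{vol}\le8D\,W(o)$, and hence
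\[
\pi(o)\ge\frac1{32D},\qquad\qquad
\pi(\text{leaves})=\frac{W(o)}{\mathrm{vol}}\ge\frac1{8D}.
\]

Let $X$ be a set of nodes that does not contain the root. It is covered by the subtrees
rooted at those of its members that have no proper ancestor in $X$. The parent edges of
these members leave $X$. So the edges leaving $X$ have total weight at least
$\sum_{\nu\in X}\deg(\nu)/(32D)$. Applying this to a set or to its complement shows that
the lazy walk has conductance at least $1/(64D)$. By the conductance bound of \cite{SJ},
its spectral gap is $\Omega(D^{-2})$. Started at $o$, the walk is therefore within total
variation distance $\eps'$ of $\pi$ after $O(D^2\log(D/\eps'))$ steps.

\emph{The estimates.} We have
\[
Z_J(x)=W(o)=\deg(o)\,\frac{\pi(\text{leaves})}{\pi(o)} ,
\]
where $\deg(o)$ is known. Moreover, $\pi$ conditioned on the leaves is $\mu_x$. Both
$\pi(o)$ and $\pi(\text{leaves})$ are $\Omega(1/D)$. Taking $\eps'$ to be a small
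constant times $\eps/D$, and sampling from $(D/\eps)^{O(1)}$ independent runs of the
walk, gives both of the required estimates. \qed

\end{document}
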